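\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\Map}{\mathbf{Map}}
\DeclareMathOperator{\Bas}{Bas}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\sst}{\mathrm{ss}}
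\newcommand{\sh}{\mathrm{sh}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A short proof of the twisted nonabelian Hodge correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Garc\'ia-Raboso's correspondence between twisted flat
torsors and semistable twisted Higgs torsors on a smooth complex projective
variety. Two $H$-torsors twisted by the same $A$-gerbe combine into an untwisted
torsor under $(H\times H)/A$. We fix one of the two and apply Simpson's theorem
to this group.

The argument uses no higher stacks and no Hodge correspondence for gerbes. It
also removes both hypotheses of the original theorem: $H$ need not be connected,
and $H/A$ need not be reductive in the algebraic setting.
\end{abstract}

\maketitle
\tableofcontents

Simpson's nonabelian Hodge theorem \cite{Sim92} identifies flat torsors on a
smooth projective variety with semistable Higgs torsors whose Chern classes
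vanish. Several authors have asked what becomes of this theory when the torsors
are twisted by a gerbe in the sense of Giraud \cite{Gir71}.
\begin{itemize}
\item Biswas, G\'omez, Hoffmann and Hogadi \cite{BGHH10} constructed
Einstein--Hermitian connections on polystable Higgs bundles over a
$\mu_n$-gerbe, by passing to an untwisted torsor under $PGL_r\times\GG_m$.
\item Simpson \cite{Sim11} extended his correspondence to smooth proper
Deligne--Mumford stacks, which include gerbes with finite band. Borri
\cite{Bor26} recently interpreted the correspondence in nonzero degree on a
curve by means of a root stack.
\item Garc\'ia-Raboso \cite{GR15} defined twisted flat and Higgs torsors for a
linear algebraic group $H$ and an arbitrary closed central subgroup $A$. He
obtained a correspondence between them using principal $\infty$-bundles
\cite{NSS15}.
\end{itemize}

This paper reproves the last of these results, \cite[Theorem~4.6]{GR15}. We know
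of no other treatment in that generality. We take the definitions from
\cite{GR15} but use none of its results, and our only input from nonabelian
Hodge theory is the untwisted theorem on the variety itself. The idea is
explained with cocycles in \S\ref{sec:intro}; the precise statement is
Theorem~\ref{thm:main}.

\section{Introduction}\label{sec:intro}

\subsection{Twisted vector bundles}

Let $X$ be a smooth connected projective variety over $\CC$, polarized by
$\OO_X(1)$. A twisted flat bundle $E$ is given on a cover $\{U_i\}$ by bundles
$E_i$, isomorphisms $g_{ij}$ and connections $\nabla_i$ that satisfy the usual
identities up to prescribed scalar errors:
\begin{equation}\label{eq:cech}
g_{ij}g_{jk}g_{ki}=\alpha_{ijk},\qquad
\nabla_i-g_{ij}\nabla_jg_{ij}^{-1}=\omega_{ij},\qquad
\nabla_i^2=F_i.
\end{equation}
The errors $(\alpha,\omega,F)$ constitute a flat gerbe. Replacing connections by
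Higgs fields gives twisted Higgs bundles and Higgs gerbes.

Fix one solution $E_0$ of \eqref{eq:cech}. For any other solution $E$, the errors
cancel in $\mathcal{H}om(E_0,E)$. This is therefore an ordinary flat bundle. It
is a module over the flat algebra $\mathcal{E}nd(E_0)$, and as such it determines
$E$. Simpson's equivalence respects tensor products, so it carries both the
algebra and the module to the Higgs side.

\subsection{General structure groups}

Throughout, $H$ is a linear algebraic group over $\CC$, $A\subset H$ is a closed
central subgroup, and $K=H/A$. Twisted $H$-torsors, called \emph{basic} in
\cite{GR15}, are defined by \eqref{eq:cech} with errors in $A$ and its Lie
algebra. A pair of them on the same gerbe has errors in the diagonal copy of $A$
in $H\times H$. It therefore defines an untwisted torsor under
\[
D=(H\times H)/\{(a,a):a\in A\}.
\]
This torsor takes the place of $\mathcal{H}om(E_0,E)$, and Simpson's theorem for
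$D$ leads to the following.

\begin{theorem}[informal version of Theorem~\ref{thm:main}]
The basic $H$-torsors on any flat $A$-gerbe form a groupoid equivalent to that of
the semistable basic $H$-torsors on a suitable Higgs $A$-gerbe. Every Higgs
$A$-gerbe occurs in such an equivalence.
\end{theorem}

\subsection{Outlook}

\subsubsection{Relation to earlier work}
The proof in \cite{GR15} lifts an $A$-gerbe in all possible ways to a subgroup
$A'$ containing no torus. It splits the category of basic torsors into pieces
indexed by these lifts and presents each piece as a homotopy quotient. It then
transports the pieces using an equivalence between the $2$-groupoids of flat and
Higgs $A'$-gerbes, which has to be compatible with Simpson's equivalence and the
obstruction maps. Finally it compares the two index sets. None of these steps
occurs here. Our equivalence is the composite \eqref{eq:main} of three functors
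between ordinary groupoids, and a separate short argument handles gerbes that
carry no torsors.

Changing the base point by twisting is a classical device in nonabelian
cohomology (\cite[I, \S5]{Ser97}, \cite[Chapter~III]{Gir71}). For vector bundles
it is the Morita equivalence between twisted sheaves and modules over an Azumaya
algebra \cite[\S1.3]{Cal00}, and Yoshioka \cite{Yos06} likewise measures
stability against a fixed twisted bundle. Testing stability on the
projectivization and the determinant appears in \cite{BGHH10}. The generalized
determinant $\kappa$ and the role of groups without tori come from \cite{GR15}.
What we add is the observation that twisting reduces the correspondence to
Simpson's theorem for $D$, together with the treatment of empty categories.

\subsubsection{Organization}
We untwist basic torsors in \S\ref{sec:torsors} and collect the untwisted Hodge
theory in \S\ref{sec:hodge}. In \S\ref{sec:statement} we define semistability and
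state the theorem. Semistability involves a choice of degree, which enters
\cite{GR15} through the lifts to $A'$; we make this choice explicit and show that
it is necessary. The proof is in \S\ref{sec:proof}.

\subsubsection{Topologies and conventions}
We work on the big \'etale site of $\CC$ or on the site of complex analytic
spaces, and all arguments apply to both. Groups are linear algebraic over $\CC$.
A surjection of such groups is smooth, hence an epimorphism of sheaves on either
site. A commutative group has the form $F\times\GG_a^s\times\GG_m^r$ with $F$
finite, and is \emph{torusless} if $r=0$. Chern classes have rational
coefficients.

\section{Untwisting twisted torsors}\label{sec:torsors}

\subsection{Gerbes}\label{sec:gerbes}

Let $\XX$ be a stack, regarded as a site. An \emph{$A$-gerbe} is a gerbe $\theta$
on $\XX$ banded by $A$. Thus its objects exist locally, any two are locally
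isomorphic, and their automorphism sheaves are compatibly identified with $A$.
Every morphism of $A$-gerbes is an equivalence, and $A$-gerbes are classified by
$H^2(\XX,A)$ \cite[IV, \S\S2--3]{Gir71}. They are the objects described in
\cite{GR15} by maps $\XX\to B^2A$; see \cite[\S4]{NSS15}.

For a homomorphism $f\colon G\to L$, we write $f_*$ for extension of the
structure group. If $Q$ is an $L$-torsor on $\XX$, let $\Lift_f(Q)$ be the
groupoid of $G$-torsors $R$ on $\XX$ equipped with an isomorphism $f_*R\cong Q$.
When $f$ is a central extension by $A$, the local lifts of $Q$ form an $A$-gerbe
$\ob(Q)$. Its class vanishes exactly when $Q$ has a global lift, and is natural
for morphisms of central extensions \cite[IV, \S4.2]{Gir71}. The notation $\ob$
will refer to the extension $H\to K$.

\subsection{Torsors on gerbes}

A $G$-torsor $P$ on $\theta$ assigns a $G$-torsor $P(x)$ to each local object $x$
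of $\theta$, functorially and compatibly with restriction. In particular
$A=\Aut(x)$ acts on $P(x)$, by $p\mapsto a\cdot p$. We say that $P$ has
\emph{weight} $w\colon A\to Z(G)$ if $a\cdot p=p\,w(a)$ for all $a$ and $p$.

Pullback identifies the groupoid of torsors on $\XX$ with that of torsors of
trivial weight on $\theta$. Indeed, in trivial weight the map $P(x)\to P(y)$
induced by a local isomorphism $x\to y$ is independent of that isomorphism. Hence
the $P(x)$ glue, and so do morphisms. We refer to this as \emph{descent}.

\begin{definition}
An $H$-torsor on $\theta$ is \emph{basic} if its weight is the inclusion
$A\subset H$. The groupoid of these is denoted $\Bas(\theta)$.
\end{definition}

If $P$ is basic, then $P/A$ descends to a $K$-torsor $Q$ on $\XX$, and
$x\mapsto P(x)$ is a morphism of $A$-gerbes $\theta\to\ob(Q)$. Conversely,
$\ob(Q)$ carries a \emph{tautological} basic torsor with quotient $Q$, which
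sends each local lift to itself and can be pulled back along any such morphism.
These constructions are mutually inverse, so
\begin{equation}\label{eq:pairs}
\Bas(\theta)\simeq
\bigl\{\,(Q,\gamma):\ Q\text{ a $K$-torsor on }\XX,\ \
\gamma\colon\theta\xrightarrow{\ \sim\ }\ob(Q)\,\bigr\}.
\end{equation}
The right side is the groupoid $\Map_{BA}({}_\theta\XX,BH)$ of
\cite[Definition~2.12]{GR15}.

\subsection{Untwisting}

Write $[h,h']$ for the class of $(h,h')$ in $D$, and let $\pi_1,\pi_2\colon D\to K$
be the two projections. For $H$-torsors $P$ and $P_0$, let
$\langle P,P_0\rangle=(P\times P_0)/A$ be the induced $D$-torsor. Its images under
$\pi_1$ and $\pi_2$ are $P/A$ and $P_0/A$.

\begin{proposition}\label{prop:untwist}
Let $P_0\in\Bas(\theta)$ and $Q_0=P_0/A$. Then $P\mapsto\langle P,P_0\rangle$ is
an equivalence
\[
\Bas(\theta)\simeq\Lift_{\pi_2}(Q_0).
\]
\end{proposition}

\begin{proof}
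The map $(h,h')\mapsto([h,h'],h')$ is an isomorphism
$H\times H\cong D\times_{\pi_2,K}H$. Since $H\to K$ is surjective, a torsor under
this fiber product amounts to a $D$-torsor, an $H$-torsor, and an isomorphism
between the induced $K$-torsors; one recovers it as their fiber product. Fix the
$H$-torsor to be $P_0$. We find that $P\mapsto\langle P,P_0\rangle$ is an
equivalence from all $H$-torsors on $\theta$ to the $D$-torsors $R$ on $\theta$
equipped with an isomorphism $\pi_{2*}R\cong Q_0|_\theta$.

As $P_0$ is basic, an element $a\in A=\Aut(x)$ acts on $\langle P,P_0\rangle(x)$ by
\[
[p,p_0]\longmapsto[a\cdot p,\ p_0a]=[(a\cdot p)a^{-1},\ p_0].
\]
So $\langle P,P_0\rangle$ has trivial weight if and only if $P$ is basic. The
claim follows by descent.
\end{proof}

\section{Hodge theory}\label{sec:hodge}

\subsection{The de Rham and Dolbeault stacks}\label{sec:stacks}

The stack $X_\dR$ is the quotient of $X$ by the formal neighborhood of the
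diagonal in $X\times X$. The stack $X_\Dol$ is the classifying stack over $X$ of
the formal completion of $TX$ along its zero section. Torsors on them are,
respectively, flat torsors and Higgs torsors on $X$ \cite{Sim97a}. Gerbes on them
are called \emph{flat gerbes} and \emph{Higgs gerbes}.

For Proposition~\ref{prop:empty} we need two standard cohomology computations.
The formal Poincar\'e lemma and the Koszul resolution give, in either topology,
\begin{equation}\label{eq:additive}
H^2(X_\dR,\GG_a)\cong\mathbb{H}^2(X,\Omega_X^\bullet),\qquad
H^2(X_\Dol,\GG_a)\cong\bigoplus_{p+q=2}H^q(X,\Omega^p_X);
\end{equation}
see \cite{Gro68} and \cite[Proposition~3.1]{Sim97b}. By the Hodge decomposition,
these spaces have the same finite dimension. Next, for a finite abelian group $F$
there are isomorphisms of finite groups
\begin{equation}\label{eq:finite}
H^2(X_\dR,F)\cong H^2(X,F)\cong H^2(X_\Dol,F).
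\end{equation}
Indeed, the nerves of the covers $X\to X_\dR$ and $X\to X_\Dol$ are termwise
formal thickenings of the constant simplicial object $X$, and thickenings do not
change cohomology with coefficients in $F$.

\subsection{The untwisted correspondence}

Adapting a term from \cite{Sim94}, call a Higgs bundle \emph{semiharmonic} if it
is slope semistable and its Chern classes vanish. By \cite[Theorem~2]{Sim92}, it
is equivalent to require semistability and the vanishing of the degrees of
$\ch_1$ and $\ch_2$, as in \cite{GR15}. A Higgs $G$-torsor is semiharmonic if the
Higgs bundle associated with every representation of $G$ is. For $G=\GG_m^r$ this
just says that its $r$ line bundles have $c_1=0$.

\begin{theorem}[Simpson {\cite[Corollary~3.10 and \S6]{Sim92}}]\label{thm:simpson}
For every linear algebraic group $G$ there is an equivalence $S$ from flat
$G$-torsors on $X$ to semiharmonic Higgs $G$-torsors on $X$. For every
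homomorphism $f$ there is a natural isomorphism $Sf_*\cong f_*S$.
\end{theorem}

We recall why the theorem has this form. Simpson's equivalence for vector bundles
is an exact tensor functor. A flat or Higgs $G$-torsor is an exact tensor functor
from $\operatorname{Rep}G$ to flat or Higgs bundles. The functor $S$ is
postcomposition with Simpson's equivalence, while $f_*$ is precomposition with
restriction of representations, so the two commute. The choice of topology is
immaterial by GAGA \cite{Ser56}, for any $G\subset GL_n$: a $G$-torsor is a vector
bundle with a section of the associated $GL_n/G$-bundle, a connection is a
splitting of the Atiyah sequence, and a Higgs field is a section of a coherent
sheaf.

Applying the theorem to projections gives $S(R_1\times R_2)\cong SR_1\times SR_2$.
Hence a product of Higgs torsors is semiharmonic if and only if its factors are.
Taking fibers of $f_*$ on both sides gives the following.

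\begin{corollary}\label{cor:lifts}
Let $f\colon G\to L$ be a homomorphism and $Q$ a flat $L$-torsor. Then $S$ is an
equivalence from $\Lift_f(Q)$ to the full subgroupoid $\Lift_f(SQ)^\sh$ of
semiharmonic lifts of $SQ$. \qed
\end{corollary}

\subsection{Central extensions}

\begin{lemma}\label{lem:central}
Let $f\colon G\to L$ be surjective with central torusless kernel $Z$. A Higgs
$G$-torsor $R$ is semiharmonic if and only if $f_*R$ is.
\end{lemma}

\begin{proof}
Necessity is clear. Suppose that $f_*R$ is semiharmonic, and let $E$ be the Higgs
bundle associated with $R$ and a representation $V$ of dimension $e$. Extensions
of semiharmonic bundles are semiharmonic, so we may assume that $V$ is
irreducible. By Schur's lemma $Z$ acts on $V$ through a character. This character
has finite order $n$, because $Z$ is torusless. Thus $V^{\otimes n}$ is a
representation of $L$, and $E^{\otimes n}$ is semiharmonic.

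From $\ch(E)^n=e^n$ we get $\ch(E)=e$, by looking at the lowest nonzero term of
positive degree. If $E'\subset E$ were a Higgs subsheaf of slope $\mu>0$, the
image of $E'^{\otimes n}$ in $E^{\otimes n}$ would be a Higgs subsheaf of slope
$n\mu>0$. So $E$ is also semistable.
\end{proof}

\section{The twisted correspondence}\label{sec:statement}

\subsection{A determinant for \texorpdfstring{$H$}{H}}

Let $r$ be the dimension of the maximal torus $A_0$ of $A$, and put $T=\GG_m^r$.
For connected $H$, a homomorphism as in the next lemma is obtained in
\cite[\S4.2]{GR15} from the structure theory of reductive groups.

\begin{lemma}\label{lem:kappa}
There is a homomorphism $\kappa\colon H\to T$ whose restriction to $A$ is
surjective with torusless kernel $A'$.
\end{lemma}

\begin{proof}
Decompose a faithful representation of $H$ into weight spaces $V_\lambda$ for
$A_0$. They are $H$-stable, since $A_0$ is central. By faithfulness, there are
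$r$ linearly independent weights $\lambda_1,\dots,\lambda_r$ among those that
occur. Then $\kappa=(\det V_{\lambda_1},\dots,\det V_{\lambda_r})$ restricts to an
isogeny $A_0\to T$. Any torus in $A'$ lies in the finite kernel of this isogeny,
and so is trivial.
\end{proof}

Fix any such $\kappa$. For $H=GL_n$ and $A=\GG_m$ one takes $\kappa=\det$.

\subsection{Semistability}\label{sec:ss}

\begin{definition}\label{def:ss}
A \emph{normalization} of a Higgs $A$-gerbe $\wt\theta$ is a $T$-torsor $N$ on
$\wt\theta$ of weight $\kappa|_A$. For $P\in\Bas(\wt\theta)$, the torsor
$\kappa_*P\otimes N^{-1}$ descends to a Higgs $T$-torsor $\det_NP$ on $X$. We call
$P$ \emph{semistable} if
\[
P/A\ \text{ is semiharmonic}\qquad\text{and}\qquad c_1(\det\nolimits_NP)=0.
\]
These objects form a full subgroupoid $\Bas(\wt\theta)^\sst$.
\end{definition}

If $P$ is basic, then $\kappa_*P$ is a normalization. So a gerbe that admits no
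normalization has no basic torsors, and for it we put
$\Bas(\wt\theta)^\sst=\emptyset$. By a \emph{normalized} Higgs gerbe we mean a
Higgs gerbe together with a choice of normalization, if one exists. For example,
take $H=GL_n$ and the trivial $\GG_m$-gerbe on a curve. Then $N$ is a Higgs line
bundle, and we obtain the semistable Higgs bundles of rank $n$ and degree
$\deg N$.

\subsubsection{Comparison with the original definition}
A normalization is a trivialization of the $T$-gerbe $\kappa_*\wt\theta$. It is
thus the same as a lift of $\wt\theta$ to an $A'$-gerbe, namely the gerbe of pairs
$(x,s)$ with $s$ a section of $N(x)$. Put $H'=\ker\kappa$. A basic $H'$-torsor on
this lift is a basic $H$-torsor $P'$ with an isomorphism $\kappa_*P'\cong N$; its
value at $(x,s)$ is the preimage of $s$ in $P'(x)$.

To such a lift, \cite[Definitions~5.7 and~5.9]{GR15} attach a \emph{piece} of the
semistable category. It consists of the twists $P'\otimes\mathcal L$, where $P'$
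is as above, $P'/A$ is semiharmonic, and $\mathcal L$ is a Higgs $A$-torsor with
zero first Chern class. The lifts of a flat gerbe differ by flat $T$-torsors.
Accordingly, the Higgs lifts paired with them in \cite[\S5.2]{GR15} form a family
$N\otimes M$, with $M$ running over the Higgs $T$-torsors with $c_1(M)=0$. The
target of the correspondence is the union of their pieces.

This union is exactly $\Bas(\wt\theta)^\sst$. If $P=P'\otimes\mathcal L$ lies in
the piece of $N\otimes M$, then $P/A=P'/A$ is semiharmonic and
$\det_NP=M\otimes\kappa_*\mathcal L$ has $c_1=0$. Conversely, if $P$ satisfies
Definition~\ref{def:ss}, take $P'=P$, $\mathcal L$ trivial and $M=\det_NP$.

\begin{remark}
The last paragraph of \cite[\S5.2]{GR15} suggests that lifts outside this family
contribute nothing. They can contribute, and they have to be excluded for the
theorem to hold. Let $X$ be an elliptic curve, $H=GL_2$ and $A=\GG_m$. Let
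$\theta=\ob(Q_0)$, where the monodromy of the flat $PGL_2$-torsor $Q_0$ is given by
two anticommuting matrices. For any $P\in\Bas(\theta)$ the torsor $P/A$ has no
flat lift, so its monodromy is again of this kind. Hence $\Aut(P/A)$ has order
four, and $\Aut(P)$ is solvable.

On the other hand, Higgs $PGL_2$-torsors on a curve lift to $GL_2$, so only the
trivial Higgs gerbe carries basic torsors. The union of the pieces over
\emph{all} classes of its lifts contains the direct sum of a Higgs line bundle
with itself, whose automorphism group is $GL_2(\CC)$. That union is therefore not
equivalent to $\Bas(\theta)$.
\end{remark}

\subsection{Statement of the main theorem}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth complex projective variety, $H$ a linear algebraic group over
$\CC$, and $A\subset H$ a closed central subgroup. The following hold in both the
\'etale and the analytic topology.
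\begin{enumerate}
\item[(a)] For every flat $A$-gerbe $\theta$ there are a normalized Higgs
$A$-gerbe $\wt\theta$ and an equivalence
\[
\Phi\colon\Bas(\theta)\xrightarrow{\ \sim\ }\Bas(\wt\theta)^\sst.
\]
\item[(b)] For every Higgs $A$-gerbe $\wt\theta$, normalized in any way, there
are a flat $A$-gerbe $\theta$ and such an equivalence.
\end{enumerate}
In both cases $\Phi(P)/A\cong S(P/A)$, naturally in $P$.
\end{theorem}

By \eqref{eq:pairs} and \S\ref{sec:ss}, this is the equivalence
\[
\Map_{BA}\bigl({}_\theta(X_\dR),BH\bigr)\simeq
\Map_{BA}\bigl({}_{\wt\theta}(X_\Dol),BH\bigr)^\sst
\]
of \cite[Theorem~4.6]{GR15}, where $H$ is assumed connected and, in the \'etale
topology, $K$ is assumed reductive. The case $H=GL_n$, $A=\GG_m$ is
\cite[Theorem~4.1]{GR15}. When the groupoids are nonempty, the last assertion of
the theorem forces $\wt\theta\simeq\ob(S(P/A))$ for every $P\in\Bas(\theta)$. When
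they are empty, we assert only that a partner gerbe exists, as does the original
statement.

\section{The proof}\label{sec:proof}

\subsection{Gerbes that carry a torsor}

\begin{proposition}\label{prop:nonempty}
Let $\theta$ be a flat $A$-gerbe and $\wt\theta$ a Higgs $A$-gerbe with
normalization $N$. Suppose that $P_0\in\Bas(\theta)$ and
$\wt P_0\in\Bas(\wt\theta)^\sst$ satisfy $\wt P_0/A\cong S(P_0/A)$. Then there is
an equivalence $\Phi$ as in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Consider the homomorphism
\[
f\colon D\to K\times K\times T,\qquad
[h,h']\mapsto\bigl(hA,\ h'A,\ \kappa(h)\kappa(h')^{-1}\bigr).
\]
It is surjective because $\kappa(A)=T$. Its kernel $\{[a,1]:a\in A'\}$ is central
and torusless. For $\wt P\in\Bas(\wt\theta)$ we have
\[
f_*\langle\wt P,\wt P_0\rangle\cong
\wt P/A\ \times\ \wt P_0/A\ \times\
\bigl(\det\nolimits_N\wt P\otimes(\det\nolimits_N\wt P_0)^{-1}\bigr).
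\]
Since $\wt P_0$ is semistable, this product is semiharmonic exactly when $\wt P$
is semistable. By Lemma~\ref{lem:central}, the same is true of
$\langle\wt P,\wt P_0\rangle$.

Put $Q_0=P_0/A$. Proposition~\ref{prop:untwist} on $X_\dR$,
Corollary~\ref{cor:lifts}, and Proposition~\ref{prop:untwist} on $X_\Dol$ now give
\begin{equation}\label{eq:main}
\Bas(\theta)\ \simeq\ \Lift_{\pi_2}(Q_0)\ \simeq\ \Lift_{\pi_2}(SQ_0)^\sh
\ \simeq\ \Bas(\wt\theta)^\sst.
\end{equation}
The composite $\Phi$ satisfies
$\langle\Phi(P),\wt P_0\rangle\cong S\langle P,P_0\rangle$ naturally in $P$.
Applying $\pi_{1*}$ gives $\Phi(P)/A\cong S(P/A)$.
\end{proof}

\subsection{Gerbes that carry none}

It remains to see that if the empty groupoid occurs on one side, then it occurs
on the other.

\begin{proposition}\label{prop:empty}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\Bas(\theta)=\emptyset$ for some flat $A$-gerbe $\theta$;
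\item[(ii)] $\Bas(\wt\theta)^\sst=\emptyset$ for some normalized Higgs $A$-gerbe
$\wt\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $X$ is a point, all gerbes and torsors are trivial and both statements fail.
Assume that $d=\dim X>0$.

\smallskip
\emph{Case 1: $A$ contains a nontrivial torus.} We show that both statements
hold, using an irrational power of $\OO_X(1)$ as in the theory of twisted
differential operators \cite[\S2]{BB93}. Let $\chi\colon H\to\GG_m$ be a
component of $\kappa$, and choose $v\in\operatorname{Lie}A$ with
$\operatorname{Lie}(\chi)(v)=\sqrt2$. Let $g_{ij}$ be transition functions for
$\OO_X(1)$ on an open cover $\{U_i\}$. The closed forms
$\omega_{ij}=v\,\mathrm{d}\log g_{ij}$ satisfy the cocycle condition. Regard them
as flat connections, or as Higgs fields, on the trivial $A$-torsors over the
$U_{ij}$. These torsors glue the trivial gerbes over the $U_i$ into a flat gerbe,
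or a Higgs gerbe. In the notation of \eqref{eq:cech}, it is $(1,\omega,0)$.

A basic torsor on this gerbe is an $H$-torsor on $X$ with flat connections, or
Higgs fields, over the $U_i$ whose differences are the $\omega_{ij}$. Applying
$\chi$ gives a line bundle $\mathcal L$ with local connections, or local Higgs
fields, whose differences are $\sqrt2\,\mathrm{d}\log g_{ij}$. Differences of
local connections represent the Atiyah class of $\mathcal L$. Local Higgs fields
on $\mathcal L$ are $1$-forms, so their differences form a coboundary. Hence
$\sqrt2\,c_1(\OO_X(1))$ equals $\pm c_1(\mathcal L)$ or $0$ in $H^1(X,\Omega^1_X)$.
Multiplying by $c_1(\OO_X(1))^{d-1}$ gives $\sqrt2\,\deg X\in\ZZ$, which is
absurd. So neither gerbe carries a basic torsor.

\smallskip
\emph{Case 2: $A=F\times\GG_a^s$ is torusless.} Now $T=1$, so a basic Higgs
torsor $P$ is semistable exactly when $P/A$ is semiharmonic. For a flat
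$K$-torsor $Q$, put
\[
o(Q)=[\ob(Q)]\in W:=H^2(X_\dR,A),\qquad
\wt o(Q)=[\ob(SQ)]\in\wt W:=H^2(X_\Dol,A).
\]
By \eqref{eq:pairs} and Theorem~\ref{thm:simpson}, statement (i) fails exactly
when $o$ is surjective, and (ii) fails exactly when $\wt o$ is surjective. The
ring $\Lambda=\ZZ\times\CC$ acts on $A=F\times\GG_a^s$ factor by factor. By
\eqref{eq:additive} and \eqref{eq:finite}, the $\Lambda$-modules $W$ and $\wt W$
have the same finite length.

We claim that for all flat $K$-torsors $Q_1,\dots,Q_n$ and all
$\lambda_1,\dots,\lambda_n\in\Lambda$,
\begin{equation}\label{eq:relations}
\sum\lambda_i\,o(Q_i)=0\iff\sum\lambda_i\,\wt o(Q_i)=0.
\end{equation}
Push out the extension $H^n\to K^n$ along the homomorphism $A^n\to A$,
$(a_i)\mapsto\sum\lambda_ia_i$. This gives a central extension $G\to K^n$ with
kernel $A$. By naturality, the two sums are the obstructions to lifting
$\prod Q_i$ and $\prod SQ_i$ to $G$. Every lift of $\prod SQ_i$ is semiharmonic
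by Lemma~\ref{lem:central}. So Corollary~\ref{cor:lifts} says that one product
lifts if and only if the other does, which proves \eqref{eq:relations}.

By \eqref{eq:relations}, there is an isomorphism $\varphi$ from the submodule
spanned by the $o(Q)$ to the submodule spanned by the $\wt o(Q)$ such that
$\wt o=\varphi\circ o$. If $o$ is surjective, then $\varphi$ embeds $W$ in $\wt W$.
The lengths are equal, so this embedding is onto, and $\wt o$ is surjective. The
converse follows in the same way from $\varphi^{-1}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) If $\Bas(\theta)$ is empty, use Proposition~\ref{prop:empty}. Otherwise choose
$P_0\in\Bas(\theta)$ and let $\wt\theta=\ob(S(P_0/A))$. Let $\wt P_0$ be its
tautological torsor, and put $N=\kappa_*\wt P_0$. Then $\wt P_0$ is semistable, and
Proposition~\ref{prop:nonempty} applies.

(b) If $\Bas(\wt\theta)^\sst$ is empty, use Proposition~\ref{prop:empty}. Otherwise
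choose an object $\wt P_0$ of it. By Theorem~\ref{thm:simpson},
$\wt P_0/A\cong SQ_0$ for some flat $K$-torsor $Q_0$. Apply
Proposition~\ref{prop:nonempty} to $\theta=\ob(Q_0)$ and its tautological torsor.
\end{proof}

\end{document}
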